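\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\begin{document}
\title{A Short Proof of the Tight Bound for\\ Refined Assortment Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berbeglia, Flores and Gallego showed that under the latent class MNL model with $n$ products and $m$ customer types, the option to lower product utilities multiplies the optimal assortment revenue by at most $\min\{m,n\}$, and that this factor is best possible. We give a short proof of both statements by arranging revenue in a product-by-type matrix. No row or column of the matrix can earn more than the best traditional assortment, which gives the upper bound. In an explicit one-parameter instance, a traditional assortment collects at most one significant entry while a refined assortment collects the whole diagonal, which gives tightness. We also include a complete proof of their guarantee for revenue-ordered assortments, and use the same attraction values to show that it is tight for every ratio of lowest to highest revenue.
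\end{abstract}

\section{Introduction}

In the traditional assortment optimization problem (TAOP), a firm either offers a product or withdraws it. \citet{BFG}, henceforth BFG, introduced the refined assortment optimization problem (RAOP), where the firm may also offer a product in a less attractive form, such as a fare with restrictions. Their main theorem determines how much this option can be worth. Under the latent class multinomial logit (LC-MNL) model with $n$ products and $m$ customer types, the supremum of the ratio of the two optimal revenues is exactly $\min\{m,n\}$.

The proof in BFG has three parts. The factor $n$ comes from a theorem on revenue-ordered assortments and a supporting lemma. The factor $m$ comes from differentiating the optimal MNL revenue and then selecting the best customer type. Tightness, the longest part, uses an instance with three small parameters, three limit computations for the choice probabilities, and added types when $m>n$. We know of no later proof of the full statement.

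Factors of this kind have appeared in related comparisons, see \citet{RSTT} and \citet{BJ} for revenue-ordered assortments, and \citet{ET} and \citet{GB} for personalized assortments. Lower bounds for personalization do not settle the RAOP, where all types face the same refinement. Our instance keeps the economic mechanism of BFG's: geometric revenues offset by geometric market shares, nested sets of acceptable products, and a refinement that reverses preferences. Such geometric scaling also appears in the tight example of \citet{BJ} and in the hardness reduction of \citet{DGZ}. Splitting revenue by price level or by type is likewise an idea from these earlier papers.

\subsection{Contributions}

\begin{itemize}
\item We obtain the factors $m$ and $n$ from a single rounding argument that needs no lemmas and no knowledge of the optimal MNL assortment (Theorem~\ref{thm:upper}).
\item We prove tightness with one formula that covers all $m$ and $n$, has one parameter, and has finite utilities. Bounding the revenue one matrix entry at a time replaces the limit computations and gives an explicit error term (Proposition~\ref{prop:tight}). This is the main simplification.
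\item For completeness, we prove BFG's guarantee for revenue-ordered assortments (Theorem~\ref{thm:ro}). Here the route is that of \citet{BJ} and BFG, and we only condense it and supply two steps that BFG leave unproved. We then show that the guarantee is tight against the TAOP for every ratio of lowest to highest revenue (Proposition~\ref{prop:alpha}).
\end{itemize}

We do not revisit BFG's separate factor of $2$ for the random consideration set model, which \citet{GB} derive from the prophet inequality.

\section{Model}

Let $N=\{1,\ldots,n\}$ be the products, with revenues $r_1\ge\cdots\ge r_n>0$. Let $M=\{1,\ldots,m\}$ be the customer types, with shares $\theta_j\ge0$ summing to one. A \emph{refined assortment} is a vector $x\in[0,1]^n$. It changes the mean utility $u^j_i$ of product $i$ for type $j$ to $u^j_i+\ln x_i$, and $x_i=0$ withdraws the product. Vectors in $\{0,1\}^n$ are \emph{traditional assortments}.

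Type $j$ chooses $i\in N\cup\{0\}$ with probability $p^j_i(x)$, where $0$ is the outside alternative. The model is \emph{regular} if each $p^j_i(x)$, including $p^j_0(x)$, is decreasing in $x_h$ for all $h\ne i$. Monotonicity is always meant in the weak sense. The LC-MNL is the regular model
\[
p^j_i(x)=\frac{v_{ij}x_i}{1+\sum_{h\in N}v_{hj}x_h},\qquad i\in N,
\]
where $v_{ij}=\exp(u^j_i)>0$ are the attraction values and the outside alternative has attraction $1$.

Write $R_j(x)=\sum_i r_ip^j_i(x)$ and $R(x)=\sum_j\theta_jR_j(x)$. The optimal revenues of the TAOP, the RAOP and the personalized RAOP are
\[
\cR^*=\max_{y\in\{0,1\}^n}R(y),\qquad
\bar\cR=\sup_{x\in[0,1]^n}R(x),\qquad
\bar\cR^p=\sum_{j\in M}\theta_j\sup_{x\in[0,1]^n}R_j(x).
\]
Let $e^i$ be the traditional assortment offering products $1,\ldots,i$, and let $\cR^o=\max_iR(e^i)$ be the best revenue-ordered value. By definition, $\cR^o\le\cR^*\le\bar\cR\le\bar\cR^p$.

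Our proofs use the $n\times m$ \emph{revenue matrix} $A(x)$, with entries
\[
a_{ij}(x)=\theta_j\,r_i\,p^j_i(x).
\]
Rows are products and columns are types. The entries are non-negative and add up to $R(x)$.

\section{Tight bounds}

We first prove the main theorem of BFG, which consists of Theorem~\ref{thm:upper} and Proposition~\ref{prop:tight}. We then turn to revenue-ordered assortments, which play no part in that proof.

\subsection{Bounds for the LC-MNL Model}

\begin{theorem}\label{thm:upper}
Every LC-MNL instance satisfies $\bar\cR\le\min\{m,n\}\,\cR^*$.
\end{theorem}

\begin{proof}
Let $f(x)$ be the sum of one row or one column of $A(x)$. Then $f$ is monotone in each coordinate $x_h$ when the others are fixed. Indeed, the sum of row $i$ increases in $x_i$ and decreases in every other coordinate, while a column sum is a ratio of two affine functions of $x_h$ with a positive denominator. We can therefore move the coordinates of $x$ to $0$ or $1$, one at a time, without decreasing $f$. This produces $y\in\{0,1\}^n$ with
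\[
f(x)\le f(y)\le R(y)\le\cR^*.
\]
Adding the $n$ rows gives $R(x)\le n\cR^*$, and adding the $m$ columns gives $R(x)\le m\cR^*$.
\end{proof}

The proof also covers BFG's more general forms of the two bounds. For rows it uses only regularity, since $p^j_i=1-\sum_{k\ne i}p^j_k$ then increases in $x_i$. For columns it uses only that $R_j(x)\le R_j(y)$ for some $y\in\{0,1\}^n$. This holds whenever the optimal TAOP revenue of type $j$ is increasing in $u^j$ (their \emph{monotone-utility} property), because $R_j(x)$ is the revenue of the full assortment at the lower utilities $u^j+\ln x$.

The next result shows that the factor cannot be improved for any $m$ and $n$.

\begin{proposition}\label{prop:tight}
For $m,n\ge1$ and $t>1$, consider the LC-MNL instance
\begin{equation}\label{eq:instance}
r_i=t^{-i},\qquad \theta_j=c\,t^{j},\qquad
v_{ij}=\begin{cases}t^{n+i}&\text{if } i\ge j,\\ t^{-m}&\text{if } i<j,\end{cases}
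\end{equation}
where $c$ makes the shares sum to one. Then
\[
\frac{\bar\cR}{\cR^*}\ \ge\ \frac{\min\{m,n\}}{(1+n/t)(1+mn/t)},
\]
and the right-hand side tends to $\min\{m,n\}$ as $t\to\infty$.
\end{proposition}

\begin{proof}
In this instance $a_{ij}=c\,t^{j-i}p^j_i$. Take a non-empty traditional assortment $y$, and let $\ell$ be the largest index it offers. Rows $i>\ell$ of $A(y)$ vanish. Every other entry with $(i,j)\ne(\ell,\ell)$ is at most $c/t$:
\begin{itemize}
\item if $i>j$, because $t^{j-i}\le1/t$;
\item if $i<j$, because $t^{j-i}\le t^{m-1}$ and $p^j_i(y)\le v_{ij}=t^{-m}$;
\item if $i=j<\ell$, because $p^j_j(y)\le v_{jj}/v_{\ell j}\le1/t$.
\end{itemize}
The entry $(\ell,\ell)$, if it exists, is at most $c$. Hence $\cR^*\le c\,(1+mn/t)$.

Now take the refined assortment $x_i=t^{1-2i}$, and let $j\le\min\{m,n\}$. The refined attraction $v_{ij}x_i$ equals $t^{n+1-i}$ for $i\ge j$ and is below $1$ for $i<j$. So for type $j$, product $j$ has attraction $t^{n+1-j}$, while each of the other $n$ alternatives, including the outside one, has attraction at most $t^{n-j}$. Therefore
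\begin{equation}\label{eq:diag}
p^j_j(x)\ge\frac{1}{1+n/t}.
\end{equation}
Adding the diagonal entries of $A(x)$ gives $\bar\cR\ge c\,\min\{m,n\}/(1+n/t)$.
\end{proof}

\begin{example}
Let $m=n=2$ and $t=100$. To two decimals, the matrix $A/c$ is
\[
\underset{y=(1,0)}{\begin{pmatrix}1&0.01\\0&0\end{pmatrix}},\quad
\underset{y=(0,1)}{\begin{pmatrix}0&0\\0.01&1\end{pmatrix}},\quad
\underset{y=(1,1)}{\begin{pmatrix}0.01&0\\0.01&1\end{pmatrix}},\quad
\underset{x=(10^{-2},\,10^{-6})}{\begin{pmatrix}0.99&0\\0&0.99\end{pmatrix}}.
\]
When offered in full, the cheap product draws type 1 away from the expensive one. After refinement it no longer does so, yet type 2 still buys it.
\end{example}

The LC-MNL is a random utility model, and random utility models are regular. Taking $m=n$ thus shows that $n$ is the exact worst-case ratio over that class as well.

\subsection{Bounds for Revenue-Ordered Assortments}

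Let $\alpha=r_n/r_1$. Define $\omega_1=1$ and $\omega_n=n-(n-1)\alpha^{1/(n-1)}$ for $n\ge2$. The following is Theorem~1 of BFG.

\begin{theorem}\label{thm:ro}
For every regular model, $\cR^*\le\bar\cR\le\bar\cR^p\le\omega_n\cR^o\le\omega_n\cR^*$. For fixed $\alpha$, the factor $\omega_n$ increases with $n$ and tends to $1-\ln\alpha$.
\end{theorem}

\begin{proof}
Offer any $x^j\in[0,1]^n$ to each type $j$, and let $Q_i=\sum_j\theta_j\sum_{k\le i}p^j_k(x^j)$. By regularity, the two sides of
\[
\sum_{1\le k\le i}p^j_k(x)=1-p^j_0(x)-\sum_{k>i}p^j_k(x)
\]
show that this quantity decreases in $x_h$ for $h>i$ and increases in $x_h$ for $h\le i$. It is therefore largest at $x=e^i$. Every sale from $e^i$ earns at least $r_i$, so $r_iQ_i\le R(e^i)\le\cR^o$. With $r_{n+1}=0$,
\[
\sum_{j\in M}\theta_jR_j(x^j)=\sum_{i\in N}(r_i-r_{i+1})Q_i
\le\Big(n-\sum_{i<n}\frac{r_{i+1}}{r_i}\Big)\cR^o\le\omega_n\cR^o.
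\]
The last step is the arithmetic-geometric mean inequality for $n-1$ ratios whose product is $\alpha$. Finally, $\omega_n=1+\int_\alpha^1s^{1/(n-1)}\,ds/s$ for $n\ge2$, and the integrand increases to $1/s$ as $n$ grows.
\end{proof}

BFG's instance shows that $\bar\cR\le\omega_n\cR^*$ is tight in the limit $\alpha\to0$. The attraction values in \eqref{eq:instance} show that it is tight for every $\alpha$.

\begin{proposition}\label{prop:alpha}
For every $n\ge2$ and $\alpha\in(0,1)$, there are LC-MNL instances with $m=n$ and $r_n/r_1=\alpha$ for which $\bar\cR/\cR^*$ is arbitrarily close to $\omega_n$.
\end{proposition}

\begin{proof}
Keep $v_{ij}$ as in \eqref{eq:instance}. With $\beta=\alpha^{1/(n-1)}$, set $r_i=\beta^{i-1}$ and choose the shares so that $\theta_1+\cdots+\theta_i=\beta^{n-i}$. Let $t\to\infty$. If $\ell$ is the largest index in a traditional assortment, then with probability tending to one, types $j\le\ell$ buy product $\ell$ and the other types buy nothing. Its revenue tends to $\beta^{\ell-1}\beta^{n-\ell}=\alpha$, so $\cR^*\to\alpha$. By \eqref{eq:diag},
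\[
(1+n/t)\,\bar\cR\ \ge\ \sum_{j\in M}\theta_jr_j=\alpha+(n-1)\alpha(1-\beta)=\alpha\,\omega_n.
\]
Together with Theorem~\ref{thm:ro}, this gives $\bar\cR/\cR^*\to\omega_n$.
\end{proof}

\section{Concluding remarks}

The revenue matrix accounts for both halves of the $\min\{m,n\}$ theorem. A traditional assortment can match any one row or column, and $\min\{m,n\}$ of these cover the matrix. In the worst case a traditional assortment collects essentially one entry, while a refined assortment collects the diagonal. The refinement that achieves this uses a single intermediate level per product, so the factor remains tight when each $x_i$ is restricted to three suitably chosen values.

\begin{thebibliography}{9}

\bibitem[Berbeglia et~al.(2021)]{BFG}
G.~Berbeglia, A.~Flores, and G.~Gallego.
The refined assortment optimization problem.
arXiv:2102.03043, 2021.

\bibitem[Berbeglia and Joret(2020)]{BJ}
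G.~Berbeglia and G.~Joret.
Assortment optimisation under a general discrete choice model: A tight analysis of revenue-ordered assortments.
\emph{Algorithmica}, 82(4):681--720, 2020.

\bibitem[D\'esir et~al.(2022)]{DGZ}
A.~D\'esir, V.~Goyal, and J.~Zhang.
Capacitated assortment optimization: Hardness and approximation.
\emph{Operations Research}, 2022. doi:10.1287/opre.2021.2142.

\bibitem[El~Housni and Topaloglu(2023)]{ET}
O.~El~Housni and H.~Topaloglu.
Joint assortment optimization and customization under a mixture of multinomial logit models: On the value of personalized assortments.
\emph{Operations Research}, 71(4):1197--1215, 2023.

\bibitem[Gallego and Berbeglia(2021)]{GB}
G.~Gallego and G.~Berbeglia.
The limits of personalization in assortment optimization.
arXiv:2109.14861, 2021.

\bibitem[Rusmevichientong et~al.(2014)]{RSTT}
P.~Rusmevichientong, D.~Shmoys, C.~Tong, and H.~Topaloglu.
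Assortment optimization under the multinomial logit model with random choice parameters.
\emph{Production and Operations Management}, 23(11):2023--2039, 2014.

\end{thebibliography}
\end{document}
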